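# Divergent Fermi Surfaces and Bose Shells in Periodically Driven Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the emergent Fermi surfaces of a periodically driven Bose condensate can be far more singular than the jumps and kinks known so far. For a sub-ohmic bath with density of states $\propto\omega^s$, the occupation diverges as $|\varepsilon-l\Omega|^{s-1}$ on every sphere $\varepsilon=l\Omega$, and the Friedel oscillations decay as $r^{-1-s}$. For $s\le1/2$, weak static disorder places a finite density of bosons exactly on each sphere. These Bose shells give $1/r$ oscillations, the slowest direction-averaged decay that any state of finite density allows. We prove these results for every inversion-symmetric steady state of the nonlinear Floquet-Boltzmann equation above a threshold density, at any drive amplitude and any positive temperature. We also prove that steady states exist, obtain their high-density form explicitly, and show that the condensate survives disorder if and only if $s\le1/2$.

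***Introduction.*** The Pauli principle bounds the occupation of fermions, so a jump is the largest change it can make across a Fermi surface. Bosons obey no such bound. Occupations that are singular on a surface have been sought in equilibrium mainly among strongly correlated Bose metals [1,2]. Shi, Matsyshyn and Sodemann Villadiego recently found a simpler route [3], extending work on driven fermions [4]. They showed that a periodically driven Bose gas in contact with a heat bath develops emergent Fermi surfaces. The strongest of these is a finite jump, which occurs in the Bose-Einstein condensate (BEC) and gives $1/r^2$ Friedel oscillations. Their steady states were found numerically, and their analysis of the singularities assumes a solution with a positive relaxation rate.

In this work we show that the jump is not the limit. The occupation can diverge on the surfaces, and the surfaces can even hold a finite density of particles. The mechanism is that slow environmental noise drives a transition and its reverse equally. Its singular spectrum therefore enters the rate at which the condensate feeds a mode, but cancels from the Bose-stimulated rate at which the mode empties. The drive copies this singularity from zero energy to every multiple of its frequency. We derive the result without assuming condensation or a positive relaxation rate, and without expanding in the drive.

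Our work uses the kinetic equation of Ref. [3]. The saturation of non-condensed occupations at large particle number is known for finitely many modes from the theory of Bose selection [5,6], and our Eq. (7) is its continuum counterpart. Treating a condensate as part of a measure-valued solution follows work on the Boltzmann-Compton equation [7], where detailed balance holds. Sub-ohmic baths [8] and Bessel-weighted scattering off static potentials [9] are standard.

***Floquet-Boltzmann equation with bath and disorder.*** We consider three-dimensional bosons with $\hat h(t)=[\hat{\bf p}-{\bf A}(t)]^2/2m$ and ${\bf A}=A_0(\cos\Omega t,\sin\Omega t,0)$, with $\hbar=k_B=1$. Their density couples with strength $\chi_0$ to local oscillators at temperature $T=1/\beta>0$. We also allow a static random potential with correlator $u\,\delta({\bf r}-{\bf r}')$. In units of $2\pi|\chi_0|^2$, the golden-rule rates are

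$$W_{{\bf q}\to{\bf p}}=\sum_l\Phi_l({\bf p}-{\bf q})\,S(\varepsilon_{\bf q}-\varepsilon_{\bf p}+l\Omega),\qquad \Phi_l({\bf k})=J_l^2(\lambda|{\bf k}_\perp|),\tag{1}$$

$$S(\omega)=S_b(\omega)+D\,\delta(\omega),\qquad S_b(\omega)=\frac{\nu(\omega)}{1-e^{-\beta\omega}}.\tag{2}$$

Here $\varepsilon_{\bf p}=p^2/2m$, $\lambda=A_0/m\Omega>0$ and $D=u/|\chi_0|^2$. For $D=0$ these are the rates of Ref. [3]. The random potential couples to the same operator as the bath, and its time-independent correlator supplies the delta function.

The bath density of states, extended to an odd function, is

$$\nu(\omega)=c_1\omega^s+c_2\omega^2+\nu_g\vartheta(\omega),\qquad\omega\ge0,\tag{3}$$

with $0<s\le1$, $c_1>0$ and $c_2,\nu_g\ge0$. The function $\vartheta$ is a Lipschitz ramp that rises monotonically from 0 to 1 within a closed interval containing no multiple of $\Omega$. The case $s=1$, $\nu_g=0$ is the ohmic bath of Ref. [3]. A sharp step is treated in Supplementary Material (SM) Sec. G.

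Bose stimulation enters only through the rate asymmetry, from which the disorder cancels:

$$\mathcal A({\bf p},{\bf q})=W_{{\bf p}\to{\bf q}}-W_{{\bf q}\to{\bf p}}=\sum_l\Phi_l({\bf p}-{\bf q})\,\nu(\varepsilon_{\bf p}-\varepsilon_{\bf q}+l\Omega).\tag{4}$$

We describe the gas by a positive measure $\mu=n_0\delta_{\bf 0}+F$ of total mass $n$. Here $n_0$ is the condensate density and $F=f_{\bf p}[d{\bf p}]$, with $[d{\bf p}]=d^3p/(2\pi)^3$. We allow $f$ to contain delta functions. The stationary Floquet-Boltzmann equation reads

$$\Gamma({\bf p})\,\mu(d{\bf p})=I(d{\bf p}),\qquad I(d{\bf p})=[d{\bf p}]\int W_{{\bf q}\to{\bf p}}\,\mu(d{\bf q}),\tag{5}$$

$$\Gamma({\bf p})=\gamma({\bf p})+\int\mathcal A({\bf p},{\bf q})\,\mu(d{\bf q}),\qquad\gamma({\bf p})=\int W_{{\bf p}\to{\bf q}}[d{\bf q}].\tag{6}$$

It contains both the excited-state equation and the condensate equation $n_0\Gamma({\bf 0})=0$ of Ref. [3]. By a *steady state* we mean an inversion-symmetric solution with finite moments.

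***Divergent Fermi surfaces and Bose shells.*** Fix any drive amplitude, temperature, bath and disorder strength, and write $a({\bf p})=\mathcal A({\bf p},{\bf 0})$. Our results are the following.

**(i) Existence.** A steady state exists at every density $n>0$.

**(ii) High-density form.** Along any sequence of steady states with $n\to\infty$, the occupation at ${\bf p}\ne{\bf 0}$ converges weakly to

$$f^\infty_{\bf p}=\frac{W_{{\bf 0}\to{\bf p}}}{a({\bf p})}=\frac{\sum_lJ_l^2(\lambda p_\perp)\,S(l\Omega-\varepsilon_{\bf p})}{\sum_lJ_l^2(\lambda p_\perp)\,\nu(l\Omega+\varepsilon_{\bf p})}.\tag{7}$$

**(iii) Condensation.** Let $D=0$ or $s\le1/2$. There are constants $n_*$ and $C$ such that every steady state with $n>n_*$ has $n_0\ge n-C>0$, and $\Gamma({\bf p})>0$ for ${\bf p}\ne{\bf 0}$. On any region $0<\varepsilon_1\le\varepsilon_{\bf p}\le\varepsilon_2$, we have $\int|f-f^\infty|[d{\bf p}]=O(1/n)$.

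**(iv) Divergent surfaces.** Let $D=0$, $s<1$ and $n>n_*$. Near every sphere $\varepsilon_{\bf p}=l\Omega$ with $l\ge1$,

$$f_{\bf p}\simeq\frac{Z_l(\hat{\bf p})}{|\varepsilon_{\bf p}-l\Omega|^{1-s}},\qquad Z_l=\frac{n_0c_1T\,J_l^2(\lambda p_l\sin\theta)}{\Gamma(p_l\hat{\bf p})}.\tag{8}$$

Here $p_l=\sqrt{2ml\Omega}$ and $\theta$ is the polar angle. Precisely, $f\ge[Z_l-o(1)]\,|\varepsilon_{\bf p}-l\Omega|^{s-1}$ pointwise. Moreover, the absolute difference of the two sides of Eq. (8) integrates to $o(h^s)$ over $|\varepsilon_{\bf p}-l\Omega|<h$, whereas the divergent term integrates to $2Z_lh^s/s$.

**(v) Bose shells.** Let $D>0$, $s\le1/2$ and $n>n_*$. Then

$$f_{\bf p}=\sum_{l\ge1}Y_l(\hat{\bf p})\,\delta(\varepsilon_{\bf p}-l\Omega)+f^{\rm reg}_{\bf p},\qquad Y_l=\frac{D\,J_l^2(\lambda p_l\sin\theta)}{a(p_l\hat{\bf p})}+O(1/n),\tag{9}$$

where $f^{\rm reg}$ is an integrable function. Every shell holds a strictly positive density $n_l=\rho(l\Omega)\overline{Y_l}$. The bar denotes the direction average and $\rho$ is the density of states of the bosons.

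**(vi) Sharp threshold.** If $D>0$ and $s>1/2$, every steady state has $n_0=0$, at every density.

Results (iv) and (v) hold at finite density and temperature. For an ohmic bath with disorder, Eq. (7) still contains the shells, but we establish them only in the limit $n\to\infty$. Result (vi) arises because disorder returns particles from the first shell to small momenta at a rate $\propto\sqrt\varepsilon$. This exceeds the stimulated relaxation $\propto\varepsilon^s$ at low energy when $s>1/2$.

The proofs rest on one inequality. The inflow $I$ is positive, which forces $\Gamma({\bf 0})\ge0$, and hence

$$\int a({\bf q})\,\mu(d{\bf q})\le\gamma({\bf 0}).\tag{10}$$

The right side is a single-particle rate and does not depend on $n$. This bound takes over the role that the Bose-Einstein form plays in equilibrium, by limiting how many particles the excited states can hold.

For a weak drive, $\alpha=A_0/\sqrt{2m\Omega}\ll1$, the high-density amplitudes on the first sphere reduce to

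$$Z_1\simeq\frac{c_1T\alpha^2\sin^2\theta}{\nu(\Omega)},\qquad n_1\simeq\frac{2\alpha^2D\rho(\Omega)}{3\nu(\Omega)}.\tag{11}$$

In this limit, heating the bath strengthens the divergence and leaves the shell density unchanged. Equation (7) also gives closed forms for the jumps computed numerically in Ref. [3], with an error $O(1/n)$ (SM Sec. G).

***Long-ranged oscillatory density correlations.*** With the factorization used in Ref. [3], the connected density correlation is $C_B=2n_0\tilde f+\tilde f^2$, where $\tilde f({\bf r})=\int e^{i{\bf p}\cdot{\bf r}}F(d{\bf p})$. The leading Friedel oscillations of the BEC come from the interference term $2n_0\tilde f$. We average this term over the direction of ${\bf r}$ and isolate the $l$-th surface:

$$G_l(r)=2n_0\int\zeta_l(p)\,\frac{\sin pr}{pr}\,F(d{\bf p}).\tag{12}$$

The smooth radial cutoff $0\le\zeta_l\le1$ equals one near $p_l$ and is supported away from the origin and the other spheres. For the divergent surfaces of result (iv), we find

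$$G_l(r)=\frac{2n_0\overline{Z_l}\,p_l}{\pi^2}\Big(\frac{p_l}{m}\Big)^{s-1}\Gamma_E(s)\cos\frac{\pi s}{2}\;\frac{\sin p_lr}{r^{1+s}}+o(r^{-1-s}),\tag{13}$$

where $\Gamma_E$ is Euler's function. For the shells of result (v),

$$G_l(r)=2n_0n_l\,\frac{\sin p_lr}{p_lr}+o(1/r).\tag{14}$$

The exponent in Eq. (14) is optimal, because Eq. (12) gives $|G_l|\le{\rm const}/r$ for any finite measure $F$. The table compares the cases.

| Environment of the BEC | Occupation at the surface | Friedel envelope |
|---|---|---|
| Ohmic bath with $c_2>0$ [3] | kink | $r^{-3}$ |
| Bath with a spectral step [3] | jump | $r^{-2}$ |
| Sub-ohmic bath, $0<s<1$ | divergence with exponent $s-1$ | $r^{-1-s}$ |
| Bath with $s\le1/2$ and disorder | delta shell | $r^{-1}$ |

***Realization and scope.*** Driven, noninteracting Bose gases with tunable disorder have been realized in box traps [10]. The missing ingredient there is a number-conserving bath. The shells would appear in momentum space at the density-independent radii $p_l$, with the angular pattern of Eq. (9).

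Our theorems concern the kinetic equation (5). As in Ref. [3], this equation neglects collisions between bosons and takes the weak-coupling limit first. It also treats disorder at the Born level. At finite coupling, we expect the singularities to be rounded over the inverse mean free path. We have not computed $n_*$, and we do not claim uniqueness or dynamical stability of the steady state.

---

# Supplementary Material

We set $2m=\Omega=1$, so that $\varepsilon\equiv\varepsilon_{\bf p}=p^2$ and $\rho(\varepsilon)=\sqrt\varepsilon\,\Theta(\varepsilon)/4\pi^2$. We use the following notation:

- $w(\varepsilon)=\varepsilon^s+c_2\varepsilon^2$. On the positive axis, $\nu$ lies between two positive multiples of $w$.
- $d(x)$ is the distance from $x$ to the nearest integer.
- $K\varphi({\bf q})=\int W_{{\bf q}\to{\bf p}}\varphi({\bf p})[d{\bf p}]$.
- $\langle\cdot\rangle$ is the average over a unit vector ${\bf e}$.

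Positive constants $c$ and $C$ may depend on the drive, bath, disorder and on a specified bounded region. They do not depend on $n$ or on the steady state unless we say so.

## SM Sec. A: Bounds on the Scattering Rates

### 1. Floquet weights

We have $\Phi_l=|u_l|^2$, where $u_l({\bf k})$ is the $l$-th Fourier coefficient of $\tau\mapsto e^{i\lambda(k_x\cos\tau+k_y\sin\tau)}$. Thus $\Phi_l$ is smooth, and even in both ${\bf k}$ and $l$. It satisfies

$$\Phi_l({\bf 0})=\delta_{l0},\qquad\sum_l\Phi_l=1,\qquad\sum_ll^2\Phi_l=\lambda^2k_\perp^2/2.\tag{A-1}$$

Parseval's identity for the derivatives of $u_l$, and the contour shift $\tau\to\tau\pm i$, give respectively

$$\sum_l|\nabla^j\Phi_l|\le C,\qquad|\nabla^j\Phi_l|\le C\min\{1,e^{3\lambda k-2|l|}\},\qquad j\le2.\tag{A-2}$$

Splitting the sum at $|l|=3\lambda k$ then yields $\sum_l|l|^i|\nabla^j\Phi_l|\le C_i(1+k)^i$.

### 2. Scattering kernel

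Let $\omega_-=\max(-\omega,0)$. Equation (2) gives

$$0<S_b(\omega)\le C\big[|\omega|^{s-1}+w(|\omega|)\big]e^{-\beta\omega_-}.$$

We use $w(x+y)\le4w(x)+4w(y)$ and $\sum_l\Phi_lw(|l|)\le Cw(1+k)$, which follows from Eq. (A-1). For ${\bf p}$ in a fixed ball, we obtain

$$W_{{\bf q}\to{\bf p}}\le C\big[d(\varepsilon_{\bf q}-\varepsilon)^{s-1}+w(\varepsilon_{\bf q})\big]+D\sum_l\delta(\varepsilon_{\bf q}-\varepsilon+l).\tag{A-3}$$

In particular, the total rate from ${\bf q}$ into that ball is at most $C[1+w(\varepsilon_{\bf q})]$.

Using the energy $\omega$ given to the environment as the integration variable,

$$K\varphi({\bf q})=\sum_l\int d\omega\,S(\omega)\rho(y)\big\langle\Phi_l(\sqrt y\,{\bf e}-{\bf q})\,\varphi(\sqrt y\,{\bf e})\big\rangle,\qquad y=\varepsilon_{\bf q}+l-\omega.\tag{A-4}$$

Put $t=|l|+\omega_-$ and $b=\min(1,\beta)$. The momentum transfer is at most $2q+\sqrt t$. Equation (A-2) therefore provides a constant $M$ such that

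$$|\nabla^j\Phi_l|\,e^{-\beta\omega_-}\le Ce^{-bt/2}\qquad\text{for }t\ge M(1+q).\tag{A-5}$$

Also $\omega\le\varepsilon_{\bf q}+l$, so Eq. (A-4) converges exponentially. Since $\rho$ is continuous, $K\varphi$ is continuous and polynomially bounded whenever $\varphi$ is. This applies to $\gamma=K1$.

For $\varphi=\varepsilon^j$ with integer $j\ge1$, we claim that

$$K\varphi-\gamma\varphi\le C_j-\varphi.\tag{A-6}$$

It suffices to consider large $q$.

*Downward transitions.* If $\varepsilon\le\varepsilon_{\bf q}/2$, the terms with $l\ge0$ give $W_{{\bf q}\to{\bf p}}\ge\nu(\varepsilon_{\bf q}/2)/2$. These transitions contribute at most $-cq^{2j+3}w(q^2)$ to the left side.

*Upward transitions.* These have $\omega<l$. Apart from the exponentially small tail (A-5), they involve $O(q)$ values of $l$ and $|\omega|=O(q)$. In this range $\int S\,d\omega=O(qw(q))$, $\rho=O(q)$, and $\varphi$ increases by $O(q^{2j-1})$. Their total is $O(q^{2j+2}w(q))$.

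The downward contribution dominates, which proves Eq. (A-6).

### 3. Rate asymmetry

With $x=\varepsilon-\varepsilon_{\bf q}$,

$$\mathcal A({\bf p},{\bf q})=\tfrac12\sum_l\Phi_l({\bf p}-{\bf q})\,[\nu(x+l)+\nu(x-l)].$$

Since $\nu$ is odd and strictly increasing, every bracket has the sign of $x$. Thus $\mathcal A$ is continuous and antisymmetric, and

$${\rm sgn}\,\mathcal A={\rm sgn}(\varepsilon-\varepsilon_{\bf q}),\qquad|\mathcal A|\le C[1+w(\max\{\varepsilon,\varepsilon_{\bf q}\})].\tag{A-7}$$

We also have

$$a({\bf p})\ge c\,w(\varepsilon).\tag{A-8}$$

For small $p$, this follows from the term $l=0$. For large $p$, each bracket with $|l|\le\varepsilon$ is at least $\nu(\varepsilon)$. By Eq. (A-1), the remaining terms have total weight at most $\lambda^2/2\varepsilon$. In between, $a$ is continuous and positive.

## SM Sec. B: Existence of Steady States

Multiply $W_{{\bf q}\to{\bf p}}$ in $I$, $K$ and $\gamma$ by a continuous radial cutoff in ${\bf p}$. The cutoff takes values in $[0,1]$, equals one for $\varepsilon\le R/2$, and vanishes for $\varepsilon\ge R$. Leave $\mathcal A$ unchanged, and mark the truncated quantities by $R$.

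The inversion-symmetric positive measures of mass $n$ on $\{\varepsilon\le R\}$ form a convex, weakly compact set. On it, consider the map

$$\mu\mapsto\mu+\kappa\,(I_R-\Gamma_R\,\mu).$$

For small $\kappa>0$ the map preserves positivity, because $\Gamma_R$ is uniformly bounded. It preserves mass, because $\int I_R=\int\gamma_R\,d\mu$ and $\mathcal A$ is antisymmetric. It preserves inversion symmetry, and it is weakly continuous by Sec. A. The Schauder-Tychonoff theorem states that a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. We obtain $\mu_R$ with $\Gamma_R\mu_R=I_R$.

Testing this equation against $\varphi=\varepsilon^j$ and using Eq. (A-7) gives

$$\int(K_R\varphi-\gamma_R\varphi)\,d\mu_R=\frac12\iint[\varphi({\bf p})-\varphi({\bf q})]\,\mathcal A({\bf p},{\bf q})\,d\mu_R\,d\mu_R\ge0.$$

The cutoff leaves the downward transitions used in Eq. (A-6) intact and only weakens the upward ones. Hence $\int\varepsilon^jd\mu_R\le C_jn$, uniformly in $R$.

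A subsequence therefore converges weakly, together with all its moments. For compactly supported continuous $\varphi$, we have $K_R\varphi=K\varphi$ at large $R$. Also $\gamma_R\to\gamma$ locally uniformly, and $\mathcal A$ is continuous and polynomially bounded. The limit solves Eq. (5), which proves (i).

## SM Sec. C: Density-Independent Bound and High-Density Limit

In any steady state, $\Gamma$ is continuous. Since $S_b>0$, the inflow $I$ gives positive mass to every open set. If $\Gamma$ were negative at a point, $\Gamma\mu$ would be nonpositive near it, contradicting Eq. (5). Hence $\Gamma\ge0$ everywhere.

At the origin, $\Gamma({\bf 0})=\gamma({\bf 0})-\int a\,d\mu$, which gives Eq. (10). Equality holds if $n_0>0$, because $I$ has no atom there. With Eq. (A-8),

$$\int w(\varepsilon_{\bf q})\,\mu(d{\bf q})\le C.\tag{C-1}$$

Let $\varphi$ be continuous with compact support away from the origin, let ${\bf p}$ lie in that support, and set $\psi=\varphi/a$. Given $\epsilon>0$, continuity and Eqs. (A-3) and (A-7) imply

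$$|\mathcal A({\bf p},{\bf q})-a({\bf p})|+|K\psi({\bf q})-K\psi({\bf 0})|\le\epsilon+C_\epsilon w(\varepsilon_{\bf q}).$$

Integrate against $\mu/n$ and use Eq. (C-1). As $n\to\infty$, we find $\Gamma/n\to a$ uniformly on the support, and $n^{-1}\int\psi\,dI\to K\psi({\bf 0})$. The mass of $I/n$ on the support stays bounded. Therefore

$$\int\varphi\,d\mu=\int\frac{\varphi}{\Gamma}\,dI\to K\psi({\bf 0})=\int\varphi\,f^\infty[d{\bf p}],$$

which proves (ii).

## SM Sec. D: Condensation

### 1. Relaxation rate near the origin

Let $p\le1$ and define $\Psi_l({\bf p},y)=\langle\Phi_l(\sqrt y\,{\bf e}-{\bf p})\rangle$. This function is even in ${\bf p}$, and the angular average removes the term linear in $\sqrt y$. Thus $\Psi_l({\bf p},y+\varepsilon)-\Psi_l({\bf 0},y)=O(\varepsilon)$ for $y\ge0$, with a constant controlled by $\nabla^2\Phi_l$. Equations (A-4) and (A-5) give, now with $y=l-\omega$,

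$$\gamma({\bf p})-\gamma({\bf 0})=\sum_l\int d\omega\,S(\omega)\,[\rho(y+\varepsilon)-\rho(y)]\,\Psi_l({\bf p},y+\varepsilon)+O(\varepsilon).\tag{D-1}$$

The sum is nonnegative.

Next, $\sum_l\Phi_l\,\nu(l)=0$ by oddness of $\nu$. Therefore

$$\begin{aligned}\mathcal A({\bf p},{\bf q})-\mathcal A({\bf 0},{\bf q})={}&\sum_l\Phi_l({\bf p}-{\bf q})\,[\nu(l-\varepsilon_{\bf q}+\varepsilon)-\nu(l-\varepsilon_{\bf q})]\\&+\sum_l[\Phi_l({\bf p}-{\bf q})-\Phi_l({\bf q})]\,[\nu(l-\varepsilon_{\bf q})-\nu(l)].\end{aligned}\tag{D-2}$$

Every term of the first sum is nonnegative. In the second sum,

$$|\nu(l-\varepsilon_{\bf q})-\nu(l)|\le C[\varepsilon_{\bf q}^s+c_2\varepsilon_{\bf q}(|l|+\varepsilon_{\bf q})].$$

The ramp obeys this bound because it is constant near each integer. Averaging over ${\bf q}\to-{\bf q}$ turns the first bracket into a second difference of $\Phi_l$, which is an integral of $\nabla^2\Phi_l$ along a segment. By Eq. (A-2), the averaged second sum is $O(\varepsilon\,w(\varepsilon_{\bf q}))$. By inversion symmetry and Eq. (C-1), its integral against $\mu$ is $O(\varepsilon)$.

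Fix $\eta\le1/2$ such that $\Phi_0({\bf k})\ge1/2$ for $k\le2\sqrt\eta$. For $\varepsilon,\varepsilon_{\bf q}\le\eta$, keep only $l=0$ in the first sum of Eq. (D-2). Since $\nu'(\omega)\ge c_1s|\omega|^{s-1}$, this term is at least $\frac12c_1s\,\varepsilon\max(\varepsilon,\varepsilon_{\bf q})^{s-1}$. Define

$$\Lambda(\varepsilon)=\int_{\varepsilon_{\bf q}\le\eta}\max(\varepsilon,\varepsilon_{\bf q})^{s-1}\mu(d{\bf q})\ge n-C,$$

where the inequality uses Eq. (C-1). Because $\Gamma({\bf 0})\ge0$, we obtain $\Gamma({\bf p})\ge\frac12c_1s\,\varepsilon\Lambda(\varepsilon)-C\varepsilon$. For large $n$ the first term dominates:

$$\Gamma({\bf p})\ge c\,\varepsilon\Lambda(\varepsilon),\qquad0<\varepsilon\le\eta.\tag{D-3}$$

### 2. Counting the excited particles

For $h=\eta,\eta/2,\eta/4,\dots$, let $B_h=\{h/2<\varepsilon\le h\}$. We introduce three masses:

- $M_h=\mu(B_h)$.
- $N_h=\mu(\varepsilon\le h)$, which includes the condensate.
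- $M'_h$, the mass at energies in $(h/2,h]+j$, summed over integers $j\ge1$.

Equation (C-1) gives $\sum_hM'_h\le C$. Also $\Lambda(h)\ge h^{s-1}N_h$.

We bound the inflow into $B_h$ by Eq. (A-3), using $\rho\le C\sqrt h$. For sources with $\varepsilon_{\bf q}\le\eta$, we use

$$\int_{h/2}^h|\varepsilon-\varepsilon_{\bf q}|^{s-1}d\varepsilon\le Ch\max(h,\varepsilon_{\bf q})^{s-1}.$$

For the other sources, we use $\int_{h/2}^hd(\varepsilon_{\bf q}-\varepsilon)^{s-1}d\varepsilon\le Ch^s$ and Eq. (C-1). Adding the disorder term gives

$$I(B_h)\le Ch^{3/2}\Lambda(h)+Ch^{s+1/2}+CD\sqrt h\,(M_h+M_h').$$

Since $\Lambda$ is nonincreasing, Eq. (D-3) gives $\Gamma\ge ch\Lambda(h)$ on $B_h$. Equation (5) then yields

$$M_h\le C\sqrt h+\frac{C}{N_h}\Big[\sqrt h+Dh^{1/2-s}(M_h+M'_h)\Big].\tag{D-4}$$

Suppose $D=0$ or $s\le1/2$, so that $Dh^{1/2-s}$ is bounded. There is then a constant $N_*$ such that

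$$N_h\ge N_*\quad\Longrightarrow\quad M_h\le C(\sqrt h+DM'_h).\tag{D-5}$$

The right side has a bounded sum over $h$.

If some $N_h<N_*$, take the largest such $h$. Equation (D-5) applies to all larger $h$, and Eq. (C-1) bounds the mass above $\eta$. This gives $n\le N_*+C$. For larger $n$, Eq. (D-5) therefore holds for every $h$, and summing it gives $n-n_0\le C$.

### 3. The excited occupation

Equation (D-3) now implies

$$\Gamma({\bf p})\ge cn\,\varepsilon^s,\qquad\varepsilon\le\eta.\tag{D-6}$$

For $\varepsilon\ge\eta$, only states with $\varepsilon_{\bf q}>\varepsilon$ contribute negatively to Eq. (6). By Eqs. (A-7) and (C-1),

$$\Gamma({\bf p})-\gamma({\bf p})\ge n_0a({\bf p})-C,\qquad\varepsilon\ge\eta.\tag{D-7}$$

Thus $\Gamma>0$ away from the origin for large $n$, and

$$f_{\bf p}=\frac{n_0W_{{\bf 0}\to{\bf p}}+I_F({\bf p})}{\Gamma({\bf p})},\qquad I_F({\bf p})=\int W_{{\bf q}\to{\bf p}}F(d{\bf q}).\tag{D-8}$$

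We have $\int(1+w)\,dF\le C$. On a fixed region $\varepsilon_1\le\varepsilon\le\varepsilon_2$, Eq. (A-7) therefore gives $\Gamma=n_0a+O(1)$. Equation (A-3) bounds the mass of $I_F$ there by a constant. Comparing Eqs. (D-8) and (7) completes the proof of (iii).

## SM Sec. E: Static Disorder

### 1. Shells for $s\le1/2$

The bath part of $I$ is an integrable function. The disorder part shifts energies by integers and has a bounded angular distribution. Any singular part of $F$ is therefore carried by a set of energies of Lebesgue measure zero.

We first exclude noninteger energies. Let $E$ be a null set that is invariant under integer shifts and contains no integer. Let $\sigma$ be the restriction of $F$ to energies in $E$. It is fed only by itself, through disorder. Conservation of particles then gives

$$\int(\Gamma-\gamma_D)\,d\sigma=0,$$

where $\gamma_D\le\gamma$ is the disorder part of $\gamma$. For large $n$, Eq. (D-7) gives $\Gamma-\gamma_D\ge1$ above $\eta$. Below $\eta$ we have $\Gamma-\gamma_D\ge-C$. Hence $\sigma(\varepsilon>\eta)\le C\sigma(\varepsilon\le\eta)$.

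On the other hand, $\rho(\varepsilon)/\varepsilon^s$ is bounded for $\varepsilon\le\eta$. Equations (A-3) and (D-6) give $\sigma(\varepsilon\le\eta)\le(C/n)\,\sigma(\mathbb R^3)$. For large $n$, these two inequalities force $\sigma=0$. This proves the decomposition in Eq. (9).

The coefficient of $\delta(\varepsilon-l)$ in Eq. (D-8) is

$$Y_l=\frac{D}{\Gamma({\bf p})}\Big[n_0\Phi_l({\bf p})+\sum_{j\ge1}\int_{\varepsilon_{\bf q}=j}\Phi_{l-j}({\bf p}-{\bf q})\,F(d{\bf q})\Big].$$

The first term is positive except at finitely many polar angles. The second lies between $0$ and $C$. Together with $\Gamma=n_0a+O(1)$, this proves (v).

The shell contributes exactly the first term of Eq. (14). The Riemann-Lebesgue lemma makes the contribution of $f^{\rm reg}$ equal to $o(1/r)$.

### 2. Absence of a condensate for $s>1/2$

Here constants may depend on the steady state. Suppose $D>0$ and $n_0>0$, so that $\Gamma({\bf 0})=0$.

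The $l=0$ disorder term of Eq. (D-1) is $\gamma_0({\bf p})=D\rho(\varepsilon)\Psi_0({\bf p},\varepsilon)$. It describes scattering within one energy shell. All other terms sum to $o(\sqrt\varepsilon)$ by dominated convergence, because $[\rho(y+\varepsilon)-\rho(y)]/\sqrt\varepsilon$ is bounded and tends to zero for $y\ne0$. The integral of Eq. (D-2) is $O(\varepsilon^s)$, by the Hölder continuity of $\nu$. Since $s>1/2$,

$$\Gamma({\bf p})=\gamma_0({\bf p})+o(\sqrt\varepsilon).\tag{E-1}$$

Let $B=\{0<\varepsilon\le h\}$ with small $h$. Then $\mu(B)>0$, because $I(B)>0$. The $l=0$ disorder inflow into $B$ is exactly $\int_B\gamma_0\,d\mu$.

There is also an inflow from the first sideband. Since $\Gamma$ is locally bounded, $\mu\ge I/C$ locally. The measure $\mu$ at energy $1+\varepsilon_{\bf q}$ is thus at least a fixed multiple of the $l=1$ disorder outflow from ${\bf q}\in B$. These particles return to $B$ at the rate $D\rho(\varepsilon_{\bf q})\Psi_{-1}$. As $h\to0$, the product of the two Floquet weights averages to $\langle\Phi_1({\bf e})^2\rangle>0$. Therefore

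$$\int_B\Gamma\,d\mu=I(B)\ge\int_B\gamma_0\,d\mu+c\int_B\sqrt\varepsilon\,d\mu,$$

with $c$ independent of $h$. This contradicts Eq. (E-1) for small $h$ and proves (vi).

## SM Sec. F: Divergent Surfaces and Their Friedel Oscillations

Let $D=0$, $s<1$ and $n>n_*$. Constants may depend on the steady state. By Eq. (D-8), $f$ is an integrable function.

### 1. The divergence

Equation (2) gives

$$S_b(\omega)=c_1T|\omega|^{s-1}+S_1(\omega),\tag{F-1}$$

where $S_1$ is continuous and has a locally integrable derivative. Near the $l$-th sphere, therefore,

$$W_{{\bf 0}\to{\bf p}}=c_1T\Phi_l({\bf p})\,|\varepsilon-l|^{s-1}+O(1).$$

Since $\Gamma$ is continuous and positive and $I_F\ge0$, Eq. (D-8) gives the pointwise lower bound in (iv).

For the remainder, Eq. (A-3) gives, in each direction,

$$h^{-s}\int_{|\varepsilon-l|<h}I_F\,d\varepsilon\le C\int F(d{\bf q})\;h^{-s}\int_{|\varepsilon-l|<h}d(\varepsilon_{\bf q}-\varepsilon)^{s-1}d\varepsilon+Ch^{1-s}.$$

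The inner expression is bounded. It tends to zero unless $\varepsilon_{\bf q}$ is an integer, and those momenta have $F$-measure zero. Dominated convergence proves (iv).

### 2. The oscillations

Fix a direction, and work on a closed radial interval that contains the support of $\zeta_l$ and no other sphere. We use two notions.

- An integrable function $g$ is *mild* if $\int|g(p+h)-g(p)|\,dp=o(h^s)$.
- A function $v$ is *admissible* if $|v(p+h)-v(p)|/h^s$ is bounded and tends to zero for almost every $p$.

Shifting $p$ by $\pi/r$ shows that $\int\zeta_lg\,e^{ipr}dp=o(r^{-s})$ for mild $g$. Functions with an integrable derivative are mild. By dominated convergence, a mild function times an admissible one is mild.

For admissible $v$, the function $|p-p_l|^{s-1}[v(p)-v(p_l)]$ is also mild. Indeed, the increments of $v$ contribute $o(h^s)$ by dominated convergence. The increments of $|p-p_l|^{s-1}$, divided by $h^s$, have bounded integral and concentrate at $p_l$, where $v-v(p_l)$ vanishes.

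*The function $1/\Gamma$ is admissible.* The term $\int\mathcal A\,d\mu$ inherits from $\nu$ both Hölder continuity of exponent $s$ and absolute continuity. It is differentiable almost everywhere, and hence admissible.

For $\gamma$, choose $\xi$ with $\max(s,\frac12)<\xi<\min(1,s+\frac12)$, and use

$$|\rho(y+h)-\rho(y)|\le Ch^\xi|y|^{1/2-\xi}$$

in Eq. (A-4). The product $|\omega|^{s-1}|y|^{1/2-\xi}$ is locally integrable even when its two singularities coincide. Thus $\gamma$ is Hölder continuous with exponent $\xi>s$. Finally, $\Gamma$ is bounded below on the interval.

*The function $I_F$ is mild.* By Eqs. (F-1) and (A-2), the radial increment of $W_{{\bf q}\to{\bf p}}$ has integral at most $Ch^s(1+q)^N$, for some $N$. Approximate $f$, in $L^1$ with this polynomial weight, by a smooth function with compact support away from the origin. The smooth function generates a smooth $I_F$, whose increment is $O(h)$. The error contributes an arbitrarily small multiple of $h^s$.

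Combining these facts with Eq. (D-8) and $|\varepsilon-l|=(p+p_l)|p-p_l|$, we obtain

$$p\,f_{\bf p}=p_lZ_l\,(2p_l)^{s-1}|p-p_l|^{s-1}+\text{mild}.$$

The $O(h^s)$ bounds are uniform in direction, so we may average over angles. Now

$$G_l=\frac{n_0}{\pi^2r}\int\zeta_l\,p\,\overline f\,\sin(pr)\,dp,$$

and the standard transform is

$$\int\zeta_l(p)\,|p-p_l|^{s-1}e^{ipr}dp=2\Gamma_E(s)\cos\frac{\pi s}{2}\;\frac{e^{ip_lr}}{r^s}+o(r^{-s}).$$

Restoring units by $2p_l\to p_l/m$ gives Eq. (13).

## SM Sec. G: The Bath with a Sharp Spectral Step

Let $D=0$ and $\vartheta(\omega)=\Theta(\omega-\Delta)$, with noninteger $\Delta>0$. Approximate the step by ramps $\vartheta_j$, and take steady states $\mu_j$ at a fixed $n>n_*$. The constants in Secs. A, B and D and in Eq. (C-1) depend on the distance of the ramp from the integers, but not on its slope.

The excited occupations $f_j$ are uniformly integrable, for three reasons:

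- Their mass below energy $h$ is at most $C\sqrt h$, by Eq. (D-5).
- Their moments are bounded, by the argument of Sec. B.
- On bounded regions away from the origin, they are bounded in $L^{1+\epsilon}$ for some $\epsilon>0$, by Eqs. (A-3) and (D-8).

Along a subsequence, $n_{0,j}$ converges and $f_j$ converges weakly in $L^1$, with any polynomial weight. The rate asymmetries converge almost everywhere under a polynomial bound. Hence $\Gamma_j\to\Gamma$ almost everywhere and at the origin, and boundedly on compact sets. Also $K_j\varphi\to K\varphi$ locally uniformly for compactly supported continuous $\varphi$.

The limit is therefore a steady state for the sharp step. It inherits the condensate bound and the $O(1/n)$ estimate of (iii).

For $s=1$, which is the mixed bath of Ref. [3], Eq. (A-3) bounds $I_F$ pointwise. Equation (D-8) then gives $f=f^\infty+O(1/n)$ uniformly on bounded regions away from the origin. Both $I_F$ and $\Gamma-n_0a$ are continuous, since $F$ is absolutely continuous. Thus $f$ has one-sided limits at $\varepsilon=l\Omega\pm\Delta$, and its jumps there equal those of the explicit function (7) up to $O(1/n)$.
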